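\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Large theta-characteristics with prescribed vanishing]{Large theta-characteristics with prescribed vanishing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG^r_g(\underline{k})\subset\cM_{g,n}$ be the locus where $\cO_C(\sum k_ip_i)$ is a theta-characteristic whose number of sections is at least $r+1$ and has the parity of $r+1$.
Ballico, Bastianelli and Benzo proved that its codimension is at most $g-1+\binom r2$, and that this value is attained for every partition $\underline{k}$ of $g-1$ as soon as $g$ reaches an explicit integer $g(r)$.
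We give a short self-contained proof of these results.
It uses a single induction, whose step rests on Mumford's quadratic form and on the residue theorem on an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

A theta-characteristic on a smooth complex projective curve $C$ of genus $g$ is a square root $L$ of the canonical bundle.
Mumford \cite{Mu} realized $H^0(C,L)$ as the intersection of two maximal isotropic subspaces of a quadratic space, and deduced that the parity of $h^0(C,L)$ is constant in families.
From the same description, Harris \cite{Ha} showed that having $r+1$ sections imposes at most $\binom{r+1}{2}$ conditions on a theta-characteristic of the right parity.
For large $g$ this bound is attained, as proved by Farkas \cite{Fa} for small $r$ and by Benzo \cite{Be1,Be2} for all $r$.

One may also prescribe the multiplicities of the zeros of a section, as in the strata of abelian differentials studied by Kontsevich and Zorich \cite{KZ}.
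For $g\geq 2$, $r\geq0$, and a partition $\underline{k}=(k_1,\ldots,k_n)$ of $g-1$ into positive integers, set
\[
\cG^r_g(\underline{k}):=\left\{[C,p_1,\ldots,p_n]\in\cM_{g,n}\ \left|\
\begin{array}{l}
L=\cO_C(\sum k_ip_i)\text{ satisfies }L^{\otimes2}\cong\omega_C,\\
h^0(L)\geq r+1,\quad h^0(L)\equiv r+1\ (\mathrm{mod}\ 2)
\end{array}\right.\right\}.
\]
Our purpose is to reprove the two theorems of Ballico, Bastianelli and Benzo on these loci.

\begin{theorem}[{\cite[Theorem 1.1]{BBB}}]\label{thm:bound}
Every irreducible component of $\cG^r_g(\underline{k})$ has codimension at most $g-1+\binom r2$ in $\cM_{g,n}$.
\end{theorem}

A component for which equality holds is said to have \emph{expected dimension}.
Put $g(0):=2$, $g(r):=3r$ for $1\leq r\leq3$, and $g(r):=\binom{r+2}{2}$ for $r\geq4$.

\begin{theorem}[{\cite[Theorem 1.2]{BBB}}]\label{thm:main}
Let $g\geq g(r)$, and let $\underline{k}$ be any partition of $g-1$.
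Then $\cG^r_g(\underline{k})$ has an irreducible component of expected dimension.
At a general point of this component $h^0(C,\cO_C(\sum k_ip_i))=r+1$, and $C$ is non-hyperelliptic unless $(r,g)$ is $(0,2)$ or $(1,3)$.
\end{theorem}

The essential case is $\underline{k}=(g-1)$, that of \emph{subcanonical points}.
In \cite{BBB} it is taken from \cite{KZ,Bu,BP} when $r\leq3$, and it is otherwise obtained by two inductions.
The induction on $r$ is set in the Hilbert scheme of curves in $\mathbb{P}^r$.
It relies on Benzo's families of half-canonical curves, on the cohomology of normal bundles, and on Ran's theory of Hilbert schemes of points on nodal curves.
The induction on $g$ relies on a smoothing theorem from \cite{BP} and on limit linear series.
More recently, Haburcak and Teixidor i Bigas \cite{HT} used limit linear series to give a simpler proof of the theorem of \cite{Be1}, in which no vanishing is prescribed.

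\smallskip
The proof below needs none of these results.
We keep two ideas from \cite{BBB}.
The first is the reduction to $\underline{k}=(g-1)$ by letting the points collide.
The second is the shape of the degeneration: following \cite{Be1}, an elliptic curve $E$ is attached at several points to the curve $C$ given by induction, and the subcanonical point tends to one of the nodes.
However, we never embed $C\cup E$, and we use instead the following three observations.
\begin{itemize}
\item Mumford's construction extends across $C\cup E$ once a single section is divided by the smoothing parameter (Lemma \ref{lem:limit}).
\item The subcanonical point is sent into the node by an explicit binomial, namely \eqref{eq:psi}.
\item A section on $C$ extends to $E$ exactly when a sum of residues vanishes. Any suitable linear relation among points of $C$ is such a sum for some $E$.
\end{itemize}
The number of nodes can be increased at will, so no induction on $g$ is required, and the initial cases come from the same smoothing criterion.
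For $r\geq4$ the argument also covers $g=g(r)-1$.

\smallskip
Section \ref{sec:loci} contains the proof of Theorem \ref{thm:bound} and the reduction to subcanonical points.
Section \ref{sec:exist} contains the smoothing criterion, the induction, and the proof of Theorem \ref{thm:main}.

\section{Local study of the loci $\cG^r_g(\underline{k})$}\label{sec:loci}

In this section we recall Mumford's construction, we prove Theorem \ref{thm:bound}, and we show that one suitable subcanonical point accounts for all partitions.

\subsection{Notation}

We work over $\mathbb{C}$, with germs of analytic spaces, and we shrink their representatives without notice.
A subscript $x$ denotes the fibre over a point $x$ of the base.
For Kuranishi families we refer to \cite[Chapter XI]{ACG}.
In a family of nodal curves squaring is \'etale on the relative Picard space, so a square root of a line bundle on one fibre extends uniquely to the nearby fibres.
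We write $\cG^r_g:=\cG^r_g(g-1)$, whose expected dimension is $2g-1-\binom r2$.

\subsection{Mumford's construction}\label{sub:mumford}

We use two standard facts of linear algebra (see \cite{Mu} and \cite[Section 1]{Ha}).
Let $W$ be a non-degenerate quadratic space of dimension $2a$.
\begin{itemize}
\item[(Q1)] The maximal isotropic subspaces of $W$ form a manifold with two connected components. Two of them lie in the same component if and only if their intersection has dimension congruent to $a$ modulo $2$.
\item[(Q2)] Let $0\leq j\leq a$. The maximal isotropic subspaces meeting a fixed one in dimension at least $j$ and congruent to $j$ modulo $2$ form a closed irreducible subvariety of codimension $\binom j2$.
\end{itemize}
Hence, for two maximal isotropic subbundles of a quadratic bundle over any base, the locus defined by the condition in (Q2) has codimension at most $\binom j2$ at each of its points.

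Let $\pi\colon\cX\to B$ be a family of smooth curves of genus $g$, let $\cN^{\otimes2}\cong\omega_\pi$, and let $A$ be a sum of $a>g$ disjoint sections of $\pi$. Set
\begin{equation}\label{eq:W}
W:=\pi_*\big(\cN(A)/\cN(-A)\big),\qquad W_1:=\pi_*\big(\cN/\cN(-A)\big).
\end{equation}
The sum of the residues of $\sigma^2$ along $A$ is a non-degenerate quadratic form on $W$, for which $W_1$ is maximal isotropic.
By Riemann--Roch and the residue theorem, $W_2:=\pi_*\cN(A)$ is a second maximal isotropic subbundle, and $W_{1,x}\cap W_{2,x}=H^0(\cN_x)$.

\subsection{Bound on the codimension}

For later use, we allow the marked points to coincide.
Let $p_1,\ldots,p_n\in C$ be such that $L=\cO_C(\sum k_ip_i)$ satisfies the conditions defining $\cG^r_g(\underline{k})$.
Let $U$ be the germ at $(p_1,\ldots,p_n)$ of the $n$-fold fibre product of the Kuranishi family of $C$.
It is smooth of dimension $3g-3+n$, and the curve over $U$ carries a theta-characteristic $\cN$ extending $L$ and a tautological divisor $\cD=\sum k_ip_i$. Define
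\[
Z_{\underline{k}}:=\{x\in U\mid \cN_x\cong\cO(\cD_x),\ h^0(\cN_x)\geq r+1\}.
\]
Where the marked points are distinct, $Z_{\underline{k}}$ is the preimage of $\cG^r_g(\underline{k})$.
So Theorem \ref{thm:bound} is a consequence of the next statement.

\begin{proposition}\label{prop:bound}
The locus $Z_{\underline{k}}$ has dimension at least $2g-2+n-\binom r2$ at each of its points.
\end{proposition}

\begin{proof}
Take $A$ disjoint from $\cD$.
The bundle of lines $\langle w\rangle\subset W_{2,x}$ has dimension $\dim U+a-1$, and we impose three conditions on it.
First we require $w\in W_{1,x}$, that is $w\in H^0(\cN_x)$.
This is given by $a-1$ local equations, because $\mathbb{P}(W_1)$ has codimension $a-1$ in the smooth quadric bundle of isotropic lines.
Next we require $h^0(\cN_x)\geq r+1$.
This says that $W_{1,x}/\langle w\rangle$ and $W_{2,x}/\langle w\rangle$ meet inside $w^\perp/\langle w\rangle$ in dimension at least $r$, so by (Q2) it lowers the dimension by at most $\binom r2$.
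Finally we require $w$ to vanish on $\cD_x$, which is given by $g-1$ equations.
The resulting locus maps bijectively onto $Z_{\underline{k}}$.
\end{proof}

\subsection{Reduction to subcanonical points}

\begin{definition}
A point $[C,p]\in\cG^r_g$ is \emph{good} if $\cG^r_g$ has dimension $2g-1-\binom r2$ at $[C,p]$, if $h^0(\cO_C((g-1)p))=r+1$, and, when $r\geq1$, if $\cO_C((g-1)p)$ is globally generated.
\end{definition}

The following argument is essentially that of \cite[Theorem 2.3]{BBB}.

\begin{proposition}\label{prop:reduction}
If $g\geq g(r)$ and $\cG^r_g$ has a good point $[C,p]$, then Theorem \ref{thm:main} holds for $(r,g)$ and every $\underline{k}$.
\end{proposition}

\begin{proof}
Form $Z_{\underline{k}}$ at $p_1=\dots=p_n=p$.
The $n-1$ equations of the small diagonal cut it down to the preimage of $\cG^r_g$, so
\[
\dim Z_{\underline{k}}\leq 2g-2+n-\tbinom r2 .
\]
By Proposition \ref{prop:bound}, every component has exactly this dimension.
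The same inequality for partitions of length $n-1$ shows that no component lies in a diagonal $p_i=p_j$.
Thus $\cG^r_g(\underline{k})$ has a component of expected dimension, and $h^0=r+1$ at its general point by semicontinuity.

If $C$ is non-hyperelliptic, so are the nearby curves.
If $C$ is hyperelliptic, then $(2g-2)p$ is invariant under the involution, so $p$ is a Weierstrass point and $r=\lfloor\frac{g-1}{2}\rfloor$.
For $r=0$ this gives $g=2$.
For $r\geq1$, global generation forces $g=2r+1$, and then $g\geq g(r)$ gives $(r,g)=(1,3)$.
\end{proof}

\section{Construction of components with expected dimension}\label{sec:exist}

It remains to find a good point of $\cG^r_g$ for each $g\geq g(r)$.
All such points but one will come from the criterion of Section \ref{sub:smoothing}, which is applied to $r\leq1$ in Section \ref{sub:low} and to the induction on $r$ in Section \ref{sub:step}.

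\subsection{Smoothing nodal curves with two components}\label{sub:smoothing}

Let $X=C\cup E$ be a stable curve, where $C$ is smooth of genus $h\geq1$, $E$ is smooth of genus $e\in\{0,1\}$, and the two meet along $Q=q_0+\dots+q_m$.
Its genus is $g=h+e+m$.

We build the Kuranishi family of $X$ by plumbing.
Its base has coordinates $(b,t_0,\ldots,t_m)$, where $b$ deforms the two pointed curves.
Near $q_i$ the family has equation $y_iz_i=t_i$, with $z_i$ a local coordinate on $C$ and $y_i$ one on $E$.
We choose $z_0$ depending only on $(C,q_0)$, and $y_0$ depending only on $(E,q_0,\ldots,q_m)$.
Substituting
\[
t_i=v_it,\qquad v_0=1,\qquad v=(v_1,\ldots,v_m)\in(\mathbb{C}^*)^m,
\]
we obtain a family $\pi\colon\cX\to B$ over a base with coordinates $(b,v,t)$.
The total space is smooth, and the divisor of $t$ on it is $\mathcal{C}+\mathcal{E}$, where $\mathcal{C}$ and $\mathcal{E}$ are swept out by the two components.

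Set $\Omega:=\omega_\pi(-\mathcal{E})$.
Over $t=0$, the meromorphic sections $1$ and $t$ of $\cO(-\mathcal{E})$ identify its restrictions to the components with $\cO_C(-Q)$ and $\cO_E(Q)$, and these are glued at $q_i$ by $z_i\leftrightarrow v_i/y_i$.
We get the following well-known fact (cf.\ \cite{Ma} and \cite[Section 6]{EM}).
\begin{itemize}
\item[$(*)$] For $t=0$ and fixed $b$, the map $v\mapsto\Omega_{(b,v,0)}$ is a bijection from $(\mathbb{C}^*)^m$ onto the set of classes of line bundles restricting to $\omega_C$ and $\omega_E(2Q)$.
\end{itemize}

We say that an effective Cartier divisor $D$ on $X$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $L:=\cO_X(D)|_C$ is a theta-characteristic;
\item[(b)] $\cO_X(D)|_E(-Q)$ is $\cO_{\mathbb{P}^1}(-1)$ when $e=0$, and is trivial when $e=1$;
\item[(c)] every section of $L$ extends to a section of $\cO_X(D)$.
\end{itemize}
Fix such a divisor. It has degree $g-1$, and we define $r$ by
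\[
r+1:=h^0(\cO_X(D))=h^0(L)+e.
\]
By $(*)$ there is a point $0\in B$ with fibre $X$ and $\Omega_0\cong\cO_X(2D)$.
We replace $B$ by its germ at $0$, and we extend $\cO_X(D)$ to a square root $\cN$ of $\Omega$.
By semicontinuity, $h^0(\cN_x)\leq r+1$ for all $x$.

The next lemma is Harris' bound for this family.
The change of parity in its proof is the one familiar from Cornalba's spin curves \cite{Co}; see \cite{Pa} for their relation with square roots of $\Omega$.

\begin{lemma}\label{lem:limit}
The locus $S:=\{x\in B\mid h^0(\cN_x)=r+1\}$ has codimension at most $\binom{r+1}{2}$ at $0$.
\end{lemma}

\begin{proof}
Let $A$ be a sum of $a>g$ disjoint sections through points of $C\smallsetminus Q$.
Since $\Omega=\omega_\pi$ near $A$, formula \eqref{eq:W} still defines a quadratic bundle $W$ and a maximal isotropic subbundle $W_1$.
The bundles $L(A-Q)$ and $\cN_0|_E$ are non-special, so $H^1(\cN_0(A))=0$, and $\pi_*\cN(A)$ is free of rank $a$ with fibres $H^0(\cN_x(A))$.
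The map $H^0(\cN_x(A))\to W_x$ is injective with isotropic image when $t\neq0$.
When $t=0$, its kernel consists of the sections vanishing on $C_x$.
It has dimension $e$ by (b), since $\cN_x|_{E_x}(-Q)$ is a continuously varying square root of $\omega_{E_x}$.

If $e=0$, then $W_2:=\pi_*\cN(A)$ is a maximal isotropic subbundle with $W_{1,x}\cap W_{2,x}=H^0(\cN_x)$, and (Q2) applies.

Let $e=1$.
Choose a frame $\sigma_1,\ldots,\sigma_a$ of $\pi_*\cN(A)$ such that $\sigma_a$ spans the kernel along $t=0$.
Then $\sigma_a$ vanishes on $\mathcal{C}$, so $\rho:=\sigma_a/t$ is holomorphic away from $\mathcal{E}$.
As $\sigma_a|_E$ has divisor $Q$, near $q_i$ we have $\sigma_a=y_i\cdot(\text{unit})$ and $\rho=z_i^{-1}\cdot(\text{unit})$.
Thus $\rho|_C$ lies in $H^0(L(A+Q))$ but not in $W':=H^0(L(A))$, whereas $\sigma_1,\ldots,\sigma_{a-1}$ restrict to independent elements of $W'$.
Moreover $H^0(L(A+Q))$ injects into $W_0$, because $\deg L(Q-A)<0$.
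It follows that
\[
W_2:=\langle\sigma_1,\ldots,\sigma_{a-1},\rho\rangle\subset W
\]
is a subbundle of rank $a$, isotropic by continuity, and that $W_{2,0}$ meets the maximal isotropic subspace $W'$ in dimension $a-1$.

Now $W_{1,0}\cap W'=H^0(L)$ has dimension $r$, so (Q1) gives $\dim(W_{1,0}\cap W_{2,0})\equiv r+1\pmod 2$.
This last intersection contains $H^0(L)$ by (c), hence its dimension is at least $r+1$.
By (Q2), the locus where $\dim(W_{1,x}\cap W_{2,x})\geq r+1$ has codimension at most $\binom{r+1}{2}$ at $0$.
It is contained in $S$, because $\dim(W_{1,x}\cap W_{2,x})\leq h^0(\cN_x)$ for all $x$.
Indeed, equality holds for $t\neq0$, and for $t=0$ the hyperplane $\langle\sigma_1,\ldots,\sigma_{a-1}\rangle$ of $W_{2,x}$ meets $W_{1,x}$ in the image of $H^0(\cN_x)$, which has dimension $h^0(\cN_x)-1$.
\end{proof}

We now add a marked point.
Set $t=\tau^{g-1}$, and introduce one more parameter $\lambda$, varying near a value $\lambda_0$.
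This gives a smooth germ $T$ of dimension $3g-2$, with coordinates $(b,v,\tau,\lambda)$, to which we pull back $\cX$ and $\cN$.
Let $T_0:=\{\tau=0\}$.
Suppose that $D$ extends to a relative effective Cartier divisor $\cD$ over $T$ such that
\begin{itemize}
\item[(d)] over $T_0$ the divisor $\cD_x$ does not depend on $v$, and over $T\smallsetminus T_0$ we have $\cD_x=(g-1)p_x$, where $\partial p_x/\partial\lambda\neq0$.
\end{itemize}
Consider the analytic subset
\[
Z:=\{x\in T\mid \cN_x\cong\cO(\cD_x),\ h^0(\cN_x)=r+1\}.
\]
On $Z$ we have $\Omega_x\cong\cO(2\cD_x)$.
Hence, by $(*)$, a point of $Z\cap T_0$ is determined by $b$ and $\lambda$.
As in \cite{Fa,BP,BBB}, we obtain smooth curves by showing that the boundary is too small to contain $Z$.

\begin{proposition}\label{prop:smoothing}
Assume that $\dim(Z\cap T_0)\leq2g-2-\binom r2$ and, if $r\geq1$, that $\cO_X(D)$ is globally generated.
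Then $\cG^r_g$ has a good point.
\end{proposition}

\begin{proof}
Over the reduced preimage of $S$ in $T$, the spaces $H^0(\cN_x)$ form a vector bundle of rank $r+1$.
In its projectivization, vanishing on $\cD_x$ is given by $g-1$ equations, and the section defining $D$ is a solution.
A nearby solution does not vanish identically on any component of its fibre, so its divisor equals $\cD_x$ for degree reasons.
The nearby solutions therefore inject into $Z$, and Lemma \ref{lem:limit} gives
\[
\dim Z\geq(3g-2)-\tbinom{r+1}{2}+r-(g-1)=2g-1-\tbinom r2 .
\]
Since $T_0$ is a hypersurface, the assumption forces equality, and $Z$ has this dimension at some point $x\notin T_0$.
By (d) and openness of versality, $T$ is a Kuranishi space for $(\cX_x,p_x)$ near $x$, and there $Z$ is the preimage of $\cG^r_g$.
Finally, global generation is an open condition on $Z$, because $h^0(\cN_x)$ is constant.
So $[\cX_x,p_x]$ is good.
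\end{proof}

\subsection{Subcanonical points with $r\leq1$}\label{sub:low}

These cases also follow from \cite{KZ,Bu}.

\begin{proposition}\label{prop:low}
If $r\in\{0,1\}$ and $g\geq g(r)$, then $\cG^r_g$ has a good point.
\end{proposition}

\begin{proof}
For $(r,g)=(0,2)$, take a Weierstrass point on a curve of genus $2$.
For $g\geq3$, take $h=1$, $e=r$, $m=g-1-r$, and $D=(g-1)p$ with $p\in E\smallsetminus Q$.
When $r=1$ we choose $Q\subset E$ to be a general member of $|(g-1)p|$.
Then $L=\cO_C$ and $D$ is admissible.
When $r=1$, the section supported on $E$ does not vanish at $p$, so $\cO_X(D)$ is globally generated.
Let $\lambda$ be a local coordinate moving $p$ on $E$, so that (d) holds.
The pairs $(b,\lambda)$ depend on $3g-3-m=2g-2+r$ parameters, and for $r=1$ the points of $Z\cap T_0$ satisfy the non-trivial condition $(g-1)p\sim Q$.
Hence $\dim(Z\cap T_0)\leq2g-2$, and Proposition \ref{prop:smoothing} applies.
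\end{proof}

\subsection{Induction on $r$}\label{sub:step}

We need elliptic curves carrying a differential with given residues.
The following is an elementary case of a theorem of Gendron and Tahar \cite[Th\'eor\`eme 1.1]{GT}; we prove it with their residual polygon.

\begin{lemma}\label{lem:torus}
Let $m\geq2$, and let $c_1,\ldots,c_m\in\mathbb{C}^*$ have sum zero.
Then there are a smooth curve $E$ of genus $1$, distinct points $q_0,\ldots,q_m\in E$, and a differential $\alpha$ with divisor $mq_0-q_1-\dots-q_m$ and residue $c_i$ at $q_i$ for $i\geq1$.
\end{lemma}

\begin{proof}
Ordered by argument, the vectors $2\pi\sqrt{-1}\,c_i$ are the sides of a convex polygon.
Cut it out of a large flat torus $(\mathbb{C}/\Lambda,d\zeta)$; if the vectors are collinear, this means cutting a slit.
Attach a half-infinite rectangular strip to each side, and identify the two unbounded edges of each strip by translation.
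The $i$-th strip becomes a punctured disc, at whose centre $q_i$ the form $\alpha:=d\zeta$ has a simple pole with residue $c_i$.
The $m$ vertices become a single point $q_0$, with total angle $2\pi m-(m-2)\pi+m\pi=2\pi(m+1)$.
So $q_0$ is a zero of order $m$, and it is the only zero.
As $\alpha$ has degree $0$, the genus is $1$.
\end{proof}

Let $r\geq2$, and let $[C,q_0]\in\cG^{r-1}_h$ be a good point.
We regard $V:=H^0(\cO_C((h-1)q_0))$ as an $r$-dimensional space of meromorphic functions.
Given a local coordinate $z$ at $q_0$, we set $\ell(f):=(z^{h-1}f)(q_0)$ for $f\in V$.
Then $\ell\neq0$ by global generation, and $\ell(1)=0$ because $h\geq2$.

\begin{theorem}\label{thm:step}
Suppose that distinct points $q_1,\ldots,q_m\in C\smallsetminus\{q_0\}$ and numbers $c_0,\ldots,c_m\in\mathbb{C}^*$ satisfy the following conditions:
\begin{itemize}
\item[(i)] $c_0\,\ell(f)+\sum_{i=1}^mc_if(q_i)=0$ for every $f\in V$;
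\item[(ii)] if $f\in V$ and $df$ vanishes at $q_1,\ldots,q_m$, then $f$ is constant.
\end{itemize}
Then $\cG^r_g$ has a good point for $g=h+m+1$.
\end{theorem}

\begin{proof}
Taking $f=1$ in (i) gives $c_1+\dots+c_m=0$.
Let $(E,\alpha)$ be as in Lemma \ref{lem:torus}, and glue $C$ to $E$ along $q_0,\ldots,q_m$ to get $X$.
We use the notation of Section \ref{sub:smoothing}, with $y=y_0$ and $z=z_0$, so that $yz=\tau^{g-1}$ near $q_0$.
Write $\alpha=(\kappa y^m+\cdots)\,dy$ at $q_0$, and choose $\lambda_0$ with $\lambda_0^{g-1}=\kappa/c_0$.

\smallskip
\emph{The divisor.} Near $q_0$, consider the function
\begin{equation}\label{eq:psi}
\psi:=\frac{(z+\lambda\tau^{m+1})^{g-1}}{z^{m+1}}=\sum_{j=0}^{g-1}\binom{g-1}{j}\lambda^j\,\tau^{(m+1)j}z^{h-1-j}.
\end{equation}
For $j\geq h$ we have $\tau^{(m+1)j}z^{h-1-j}=\tau^{(h-1)(g-1-j)}y^{j-h+1}$.
Hence $\psi$ is holomorphic, and
\[
\psi|_{\tau=0}=z^{h-1}+\lambda^{g-1}y^{m+1}.
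\]
So $\psi$ defines a relative effective Cartier divisor $\cD$ satisfying (d), where $p_x$ is the point $z=-\lambda\tau^{m+1}$, $y=-\tau^{h-1}/\lambda$.
Over $T_0$ it restricts to $(h-1)q_0$ on $C_x$ and to $(m+1)q_0$ on $E_x$.
Its central fibre $D$ satisfies (a), and it satisfies (b) because the divisor of $\alpha$ shows that $(m+1)q_0\sim Q$ on $E$.

\smallskip
\emph{The sections.} A section of $\cO_X(D)$ is a pair of functions $f\in V$ and $\phi\in H^0(\cO_E((m+1)q_0))$ such that
\[
\lambda_0^{g-1}(y^{m+1}\phi)(q_0)=\ell(f)\qquad\text{and}\qquad\phi(q_i)=f(q_i)\quad\text{for }i\geq1.
\]
The map $\phi\mapsto\phi\alpha$ is an isomorphism onto $H^0(\omega_E(Q))$, and these conditions say that $\phi\alpha$ has residues $c_0\ell(f),c_1f(q_1),\ldots,c_mf(q_m)$.
A differential in $H^0(\omega_E(Q))$ with given residues exists if and only if they add up to zero. Therefore
\begin{equation}\label{eq:extend}
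f\text{ extends to }X\iff c_0\,\ell(f)+\sum_{i=1}^mc_if(q_i)=0,
\end{equation}
and this equivalence holds for any position of $q_1,\ldots,q_m$ on $C$.
By (i), the divisor $D$ is admissible, with $h^0(\cO_X(D))=r+1$.
The section $1$ vanishes only at $q_0$, and a section with $\ell(f)\neq0$ does not vanish there.
So $\cO_X(D)$ is globally generated.

\smallskip
\emph{The dimension count.} To a point $x\in Z\cap T_0$ we associate the three data
\[
(C_x,q_0),\qquad(E_x,q_0,\ldots,q_m),\qquad\lambda.
\]
We have $(m+1)q_0\sim Q$ on $E_x$, so the second datum lies in a hypersurface of its $(m+1)$-dimensional deformation space.
The sections of $\cN_x$ vanishing on $C_x$ form a line, so the theta-characteristic $\cO_{C_x}((h-1)q_0)$ has at least $r$ sections, and exactly $r$ by semicontinuity.
Thus the first datum lies in $\cG^{r-1}_h$, and it depends on at most $2h-1-\binom{r-1}{2}$ parameters.

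Now fix the three data at their central values.
Then $x$ is determined by the points $q_1,\ldots,q_m\in C$.
Since $h^0(\cN_x)=r+1$, every $f\in V$ extends, so these points satisfy the equations in \eqref{eq:extend}.
The Jacobian matrix $\big(c_i\,df(q_i)\big)$ of these equations has rank $r-1$ by (ii), so the fibre has dimension at most $m-r+1$. Altogether,
\[
\dim(Z\cap T_0)\leq\Big(2h-1-\tbinom{r-1}{2}\Big)+m+1+(m-r+1)=2g-2-\tbinom r2,
\]
and Proposition \ref{prop:smoothing} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Proposition \ref{prop:reduction}, we need a good point of $\cG^r_g$ for each $g\geq g(r)$.
Proposition \ref{prop:low} provides one when $r\leq1$.

Let $r\geq2$, let $[C,q_0]\in\cG^{r-1}_h$ be good, and take $m\geq r$ general points $q_1,\ldots,q_m\in C$.
Condition (ii) of Theorem \ref{thm:step} holds because $\dim dV=r-1\leq m$.
Moreover, any $r$ of the $m+1$ functionals $\ell$ and $f\mapsto f(q_i)$ form a basis of $V^*$.
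Each of them is thus a combination of the others, so a general linear relation among them has no zero coefficient.
This is condition (i). Consequently,
\begin{equation}\label{eq:induction}
\text{if $\cG^{r-1}_h$ has a good point, then so does $\cG^r_g$ for all $g\geq h+r+1$.}
\end{equation}
Starting from $\cG^1_3$, we obtain all $g\geq\binom{r+2}{2}$ for every $r\geq2$.

The only case left is $(r,g)=(3,9)$.
Let $[C,q_0]\in\cG^2_6$ be good.
Then $V=\langle1,u,w\rangle$, where $u$ and $w$ have poles of orders $d\in\{2,3,4\}$ and $5$ at $q_0$.
As $d$ and $5$ are coprime, $u$ and $w$ generate the function field of $C$, so $w$ separates the points of a general fibre of $u$.
The function $dw/du$ has a pole of order $5-d$ at $q_0$.
This order is not a multiple of $d$, so $dw/du$ is not a rational function of $u$.
Hence a general fibre of $u$ contains two points $q_1,q_2$ at which $dw/du$ takes different values, and these points satisfy (ii).
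They satisfy (i) with $c_1=1$, $c_2=-1$ and $c_0=(w(q_2)-w(q_1))/\ell(w)\neq0$.
Theorem \ref{thm:step} with $m=2$ gives a good point of $\cG^3_9$.
\end{proof}

Applying \eqref{eq:induction} from $\cG^3_9$ onwards shows that, for $r\geq4$, Theorem \ref{thm:main} also holds in genus $\binom{r+2}{2}-1$.

\end{document}
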